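\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem*{define}{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{lemm}{Lemma}
\newtheorem{propos}{Proposition}

\newcommand{\os}{\overline{s}}
\newcommand{\us}{\underline{s}}
\newcommand{\oeps}{\overline{\epsilon}}
\newcommand{\Ind}{\mathbf{1}}

\title{\Large Stable Preferences over Risk and Status in\\
Anti-Coordination Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Staab's theorem that a neutrally stable type
exists when individuals gamble over consumption before playing an
anti-coordination game. We keep his hierarchical play and let residents prefer
lotteries that reproduce the consumption distribution around them. Residents
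and mutants then choose the same lottery in every equilibrium, and stability
follows from a sign check in a $2\times2$ game. The invasion barrier is explicit
and the same for all mutants. We also show directly that the rank-dependent type
of the original proof is stable if consumption and the social good are weak
complements, and unstable if they are strict substitutes.
\end{abstract}

\section{Introduction}

People who care about relative consumption may accept fair gambles even if their
utility is concave in consumption itself.\footnote{See \citet{robson92},
\citet{becker05} and \citet{rayrobson12}.} \citet{staab} traces such concerns to
the need to coordinate. In his model, identical individuals choose lotteries,
observe each other's consumption, and then play a game in which they gain only
by taking different roles. Consumption can assign these roles, as do the cues of
\citet{msp76} and the free labels of \citet{herold20}. His main result
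(Proposition~2) is an existence theorem. One can choose preferences over
lotteries, depending only on the endowment and the aggregate consumption
distribution, together with preferences over stage game outcomes, so that the
resulting type is neutrally stable.\footnote{All numbering and comments refer to
the arXiv text. We have not compared it with the journal version.} The original
proof passes through three lemmas and a set of sufficient conditions for
stability. It takes the equilibrium lottery from \citet{rayrobson12}.

The main idea here is to remove the need to compare lotteries at all. Let
residents dislike any gap between the distribution of their own consumption and
that of the population. They then choose the population distribution, which is
possible only if they choose the same lottery as the mutants. A consumption
level now reveals nothing about a player's type, so every opponent is most
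likely a resident. Against such an opponent it is best to follow the residents'
convention. This proves the theorem for every admissible fitness function and
every set of lotteries. The proof uses two algebraic identities and no limits,
fixed points or outside results.

Our type differs from Staab's in its preferences over lotteries, and some change
is unavoidable. His rank-dependent type is not neutrally stable for every
fitness function that his assumptions allow. If the leading role is worth more
to poorer individuals, mutants can gather on a small range of consumption levels
and profitably reverse the hierarchy among themselves. We prove this, and we
prove that his type is stable if the value of the leading role is nondecreasing
in consumption. Neither fact is needed for the existence theorem.

The ingredients have well-known origins. Our lottery preferences are a weighted
version of the scoring rule of \citet{matheson76}; see also \citet{gneiting07}.
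The stage game calculation is the argument of \citet{msp76} for settling
contests by convention, and its closest counterpart is Lemma~2 of \citet{staab},
which takes a common continuous lottery as a hypothesis. The invasion just
described is a `secret handshake' in the sense of \citet{robson90}, who also
discusses mutants that mimic the signal. \citet{duersch12} show that imitation is
hard to beat in repeated games. It is also known that a fitness maximiser cannot
be outperformed when types are unobservable.\footnote{See \citet{ely01},
\citet{ok01}, \citet{dekel07} and \citet{alger13}.} That fact does not give
Staab's theorem, because a fitness maximiser's ranking of lotteries depends on
how others play the stage game, and not just on the consumption distribution.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} treats the
stage game and the meta game, which together give the theorem, and then turns to
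status preferences. Section~\ref{sec:discussion} discusses the results.
Appendix~\ref{app:proofs} contains the whole proof of the theorem, and
Appendix~\ref{app:additional} the analysis of the rank-dependent type.

\section{The Model}\label{sec:model}

The model is that of \citet{staab}. There is a unit mass of individuals, each
endowed with consumption $c_0>0$. Consumption $c$ and a social good $s\ge0$
yield fitness $f(c,s)$.

\begin{assume}\label{as:1}
For $c>0$, $f$ is continuous, and it is twice differentiable and strictly
increasing in each argument.
\end{assume}

\begin{assume}\label{as:2}
$f$ is strictly concave in each argument. For each $s$, we have $f\to-\infty$
and $\partial f/\partial c\to\infty$ as $c\to0$, and
$\partial f/\partial c\to0$ as $c\to\infty$.
\end{assume}

Accordingly, we put $f(0,s)=-\infty$. Individuals have access to a set
$\mathcal L$ of fair, bounded lotteries that keep consumption nonnegative, and
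they may mix over them. We identify a lottery $L$ taken at $c_0$ with the
distribution function $P(x)=L(x-c_0)$ of the resulting consumption. The feasible
$P$ thus form a convex set of distributions on $[0,\infty)$ with mean $c_0$.

\medskip\noindent\textbf{Timing.} Lotteries are chosen and resolved
independently. Individuals are then matched at random, see each other's
consumption (their \emph{messages}), and play the stage game.

\medskip\noindent\textbf{Stage game.} Each player chooses $h$ or $d$. If the
choices differ, the $h$-player receives $\os$ units of the social good and the
$d$-player $\us$, where $\os>\us>0$. Otherwise both receive none. For $x>0$, let
\[
A(x)=f(x,\os)-f(x,0),\qquad B(x)=f(x,\us)-f(x,0).
\]
If a player with consumption $x$ chooses $h$ with probability $p$ and her
opponent does so with probability $q$, her expected fitness is
\[
g_x(p,q)=f(x,0)+p(1-q)A(x)+(1-p)qB(x),
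\]
with $g_0=-\infty$.

\medskip\noindent\textbf{Meta game.} A strategy is a pair $\theta=(P,\phi)$. Here
$P$ is a lottery, and the measurable function $\phi(y|x)$ is the probability of
playing $h$ with consumption $x$ against an opponent with consumption $y$. The
fitness of $\theta$ against $\theta'=(Q,\psi)$ is
\[
\Pi(\theta,\theta')=\iint g_x\bigl(\phi(y|x),\psi(x|y)\bigr)\,dQ(y)\,dP(x)
\in[-\infty,\infty).
\]

\medskip\noindent\textbf{Types.} A type $\tau$ is a utility function
$u_\tau(\theta,\theta')$ on pairs of strategies. Preferences over lotteries are
given by a function $V(L\,|\,c,G)$ of the lottery, the endowment and the
distribution of messages. At $c=c_0$ we write $V(P|G)$. If preferences in the
stage game single out a strategy $\phi^*$, the \emph{corresponding type} is, as
in Section~3.3 of \citet{staab},
\begin{equation}\label{eq:type}
u_\tau\bigl((P,\phi),(Q,\psi)\bigr)=V(P|Q)\cdot\Ind\{\phi=\phi^*\}.
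\end{equation}

\medskip\noindent\textbf{Equilibrium \& evolutionary stability.} In a
configuration $(\tau,\tau',\epsilon)$, residents of type $\tau$ have mass
$1-\epsilon$ and mutants of type $\tau'$ have mass $\epsilon$. Types are not
observed. The population is \emph{pure} if $\epsilon=0$.

\begin{define}[Nash equilibrium]
A pair $(\theta,\theta')$ is an equilibrium if $\theta$ maximises
$(1-\epsilon)u_\tau(\cdot,\theta)+\epsilon u_\tau(\cdot,\theta')$ and $\theta'$
maximises
$(1-\epsilon)u_{\tau'}(\cdot,\theta)+\epsilon u_{\tau'}(\cdot,\theta')$.
\end{define}

The two types then have fitness
\[
\Pi_\tau=(1-\epsilon)\Pi(\theta,\theta)+\epsilon\Pi(\theta,\theta'),\qquad
\Pi_{\tau'}=(1-\epsilon)\Pi(\theta',\theta)+\epsilon\Pi(\theta',\theta').
\]

\begin{define}[Neutral stability]
A type $\tau$ is neutrally stable if for every $\tau'\ne\tau$ there is an
$\oeps>0$ such that $\Pi_\tau\ge\Pi_{\tau'}$ in every equilibrium of
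$(\tau,\tau',\epsilon)$ with $0<\epsilon<\oeps$.
\end{define}

Throughout, residents play $(P,\phi)$, mutants play $(Q,\psi)$, and
$G=(1-\epsilon)P+\epsilon Q$ is the aggregate distribution of messages.

\section{Results}\label{sec:results}

We first show that hierarchical play resists every mutant who uses the
residents' lottery. We then give preferences under which no other case arises.

\subsection{Stability \& the stage game}

Let a player with consumption $x$ who meets consumption $y$ have the preferences
in Table~\ref{tab:prefs}. If messages differ, it is strictly dominant for the
richer player to choose $h$ and for the poorer to choose $d$. If they coincide,
there is a unique symmetric equilibrium. This yields the hierarchical strategy
\begin{equation}\label{eq:phi}
\phi^*(y|x)=
\begin{cases}
1,& x>y,\\
0,& x<y,\\
\pi(x),& x=y,
\end{cases}
\qquad\text{where}\quad \pi(x)=\frac{A(x)}{A(x)+B(x)}.
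\end{equation}
Up to the mixing probability at ties, this is the strategy that Staab
uses.\footnote{We measure gains from the miscoordination payoff $f(x,0)$. Play
at $x=y=0$ has no effect on fitness, and we set $A(0)=B(0)=1$.}

\begin{table}[ht]
\centering
$\begin{array}{c|cc} x>y&h&d\\\hline h&1&1\\ d&0&0\end{array}$\qquad\quad
$\begin{array}{c|cc} x<y&h&d\\\hline h&0&0\\ d&1&1\end{array}$\qquad\quad
$\begin{array}{c|cc} x=y&h&d\\\hline h&0&A(x)\\ d&B(x)&0\end{array}$
\caption{The row player's preferences over stage game outcomes.}
\label{tab:prefs}
\end{table}

\begin{lemm}\label{lem:stage}
Suppose residents play $(Q,\phi^*)$, mutants play $(Q,\psi)$, and
$0<\epsilon<\us/(\us+\os)$. Then $\Pi_\tau\ge\Pi_{\tau'}$. If $\Pi_\tau$ is
finite, equality holds only if $\psi=\phi^*$ for $Q\otimes Q$-almost all pairs
of messages.
\end{lemm}

With a common lottery, any opponent is a resident with probability $1-\epsilon$,
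whatever her message. The two types can therefore be compared one pair of
messages at a time. Concavity in the social good gives a bound on $\epsilon$
that works for all pairs at once. The lottery may have atoms.

\subsection{Stability \& the meta game}

Consider the preferences over lotteries
\begin{equation}\label{eq:V}
V(L\,|\,c,G)=1-\int_0^\infty\bigl(L(x-c)-G(x)\bigr)^2e^{-x}\,dx .
\end{equation}
For each level $x$, the individual compares her own chance of consuming at most
$x$ with the rank of $x$ in the population. We call the type defined by
\eqref{eq:type}, \eqref{eq:phi} and \eqref{eq:V} the \emph{conformist} type.

\begin{lemm}\label{lem:meta}
Let $0<\epsilon<1$ and let mutants play any strategy $(Q,\psi)$. Conformist
residents satisfy their equilibrium condition if and only if they play
$(Q,\phi^*)$.
\end{lemm}

The two lemmas give Staab's theorem, with an explicit invasion barrier.

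\begin{propos}\label{prop:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, and for any $\mathcal L$, there are
preferences $V(L\,|\,c,G)$ and stage game preferences whose corresponding type
is neutrally stable. Specifically, the conformist type is neutrally stable, with
$\oeps=\us/(\us+\os)$ against every mutant type. For $0<\epsilon<\oeps$, in any
equilibrium with finite resident fitness, mutants do strictly worse unless they
behave like residents almost surely.
\end{propos}

The conclusion does not rest on a lack of equilibria. By Lemma~\ref{lem:meta},
the residents' condition can be met whatever the mutants do. For instance, an
equilibrium exists against a mutant committed to any given strategy.

\subsection{Status preferences}

It remains to see when the type of the original proof can take the place of the
conformist. In this subsection $\mathcal L$ consists of all fair, bounded
lotteries. Write
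\[
a(x)=f(x,\os),\qquad b(x)=f(x,\us),\qquad \Delta(x)=a(x)-b(x)>0,
\]
so that $\Delta$ is the value of leading rather than following. Staab's
rank-dependent preferences are
\[
U(P|G)=\int v\bigl(x,r_G(x)\bigr)\,dP(x),\qquad v(x,r)=r\,a(x)+(1-r)\,b(x),
\]
where we take the rank to be $r_G(x)=\frac12\bigl(G(x-)+G(x)\bigr)$. The
\emph{status} type $\sigma$ has utility
$U(P|Q)-\Ind\{\phi\ne\phi^*\}$.\footnote{The penalty is additive because $U$ can
be negative. It gives the same best responses as \eqref{eq:type} whenever the
maximal $U$ is positive, which can be arranged by adding a constant to $f$.
Lotteries with $U=-\infty$ are never chosen.} As $r_G$ is affine in $G$, such
residents are in equilibrium exactly when $\phi=\phi^*$ and $P$ maximises
$U(\cdot|G)$.

For $k>0$, let $\ell_k$ be the tangent to $b$ at $k$, and define
\[
G_k(x)=0\quad(x<k),\qquad
G_k(x)=\min\Bigl\{1,\frac{\ell_k(x)-b(x)}{\Delta(x)}\Bigr\}\quad(x\ge k).
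\]

\begin{propos}\label{prop:status}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the following hold.
\begin{itemize}
\item[(i)] Exactly one $G_k$ has mean $c_0$. Call it $G^*$. It is continuous,
and $(G^*,\phi^*)$ is the unique equilibrium of a pure population of status
types.
\item[(ii)] If $\Delta$ is nondecreasing, the status type is neutrally stable.
\item[(iii)] If $\Delta$ is strictly decreasing, the status type is not
neutrally stable.
\end{itemize}
\end{propos}

Part (i) is the linearising equilibrium of \citet{rayrobson12}, which we derive
in closed form for this $v$. Part (ii) covers every $f$ with a nonnegative
cross-derivative, and in particular the additively separable case. Part (iii)
applies to $f(c,s)=\log c+\log(1+c+s)$, which satisfies both assumptions.

\section{Discussion}\label{sec:discussion}

\noindent\textbf{Neutral stability \& selection.} Any lottery, including $G^*$
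and the trivial one, forms an equilibrium with $\phi^*$ in a pure population of
conformists. So the existence of a stable type does not by itself say how much
risk is taken. The status type does select a lottery, and by
Proposition~\ref{prop:status}(ii) it is stable under complementarity. We do not
settle its stability in the remaining cases, where $\Delta$ is neither
nondecreasing nor strictly decreasing. Proposition~\ref{prop:main} covers these
fitness functions as well.

\medskip\noindent\textbf{Labels \& communication.} Status types are indifferent
between lotteries on the support of $G^*$. They are therefore willing to leave a
small range of messages to the mutants, who can use it to recognise each other.
The original argument lets $\epsilon\to0$ while holding the mutants' stage game
strategy fixed. It misses this invasion, in which the range shrinks with
$\epsilon$ and the gain vanishes in the limit. Conformists send every message
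that mutants send, so the problem cannot arise.

\medskip\noindent\textbf{General payoffs.} Like the original, our analysis sets
the payoff from miscoordination to zero. Existence extends to any nonnegative
payoff matrix with largest entry $\os>0$ if residents rank stage game outcomes by
fitness. Define $g_x$ from that matrix, let
$\hat g_x=(g_x-f(x,0))/A(x)\in[0,1]$ and $\hat g_0=0$, and take the utility
\[
V(P|Q)+\iint\hat g_x\bigl(\phi(y|x),\psi(x|y)\bigr)\,dQ(y)\,dQ(x).
\]
The second term does not involve $P$, so $P=Q$ in equilibrium by
\eqref{eq:square} below. Maximising the second term then makes $\phi$ a fitness
best response to the population at almost every pair of messages. Hence
$\Pi_\tau\ge\Pi_{\tau'}$ for all $\epsilon\in(0,1)$.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stage}}]
Fix a player's message $x>0$ and her opponent's message $y$. Since $f$ is
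increasing and concave in $s$, we have $B(x)<A(x)\le(\os/\us)B(x)$. Hence
\[
\epsilon<\tfrac12<\pi(x)\le\frac{\os}{\us+\os}<1-\epsilon .
\]
Both types use the same lottery, so the opponent plays $h$ with probability
\[
q=(1-\epsilon)\phi^*(x|y)+\epsilon\psi(x|y).
\]
Put $p=\phi^*(y|x)$ and $p'=\psi(y|x)$. Then $\Pi_\tau$ and $\Pi_{\tau'}$ are
the integrals of $g_x(p,q)$ and $g_x(p',q)$ against $Q\otimes Q$, and
\[
g_x(p,q)-g_x(p',q)=\bigl(A(x)+B(x)\bigr)\,(p-p')\,\bigl(\pi(x)-q\bigr).
\]
This is positive whenever $p'\ne p$:
\begin{itemize}
\item If $x>y$, then $p=1$ and $q\le\epsilon<\pi(x)$.
\item If $x<y$, then $p=0$ and $q\ge1-\epsilon>\pi(x)$.
\item If $x=y$, then $p=\pi(x)$ and $\pi(x)-q=\epsilon(p-p')$.
\end{itemize}
At $x=0$ both integrands are $-\infty$. Integrating gives both claims.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:meta}}]
Two distribution functions differ by at most $1$, and their difference vanishes
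at infinity, so $V>0$. Any best response therefore uses $\phi^*$. For any
feasible lottery $R$, expanding the squares gives
\begin{equation}\label{eq:square}
(1-\epsilon)(R-P)^2+\epsilon(R-Q)^2=(R-G)^2+\epsilon(1-\epsilon)(P-Q)^2 .
\end{equation}
So $(1-\epsilon)V(R|P)+\epsilon V(R|Q)$ equals $V(R|G)$ plus a term that does
not depend on $R$. The mixture $G$ is feasible, and by right-continuity it is
the only maximiser. The residents' condition thus reads $\phi=\phi^*$ and
$P=(1-\epsilon)P+\epsilon Q$. The latter means $P=Q$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:main}}]
Take any mutant type, any $0<\epsilon<\us/(\us+\os)$ and any equilibrium. By
Lemma~\ref{lem:meta}, residents play $(Q,\phi^*)$, where $Q$ is the mutants'
lottery. Now apply Lemma~\ref{lem:stage}.
\end{proof}

\section{Additional Results}\label{app:additional}

This appendix proves Proposition~\ref{prop:status}. It uses the supporting line
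familiar from the literature on status and gambling \citep{rayrobson12}, with
bounds that do not depend on the population.

\begin{lemm}\label{lem:line}
There is a compact interval $J\subset(0,\infty)$ with the following property.
Let $G$ have mean $c_0$, put $F(x)=v(x,r_G(x))$, and let $P$ maximise
$U(\cdot|G)$. Then there is an affine function $\ell\ge F$ such that $\ell=F$
holds $P$-almost everywhere and $\ell\ge a+1$ outside $J$. In particular, $P$ is
carried by $J$. Moreover, $P$ and $G$ have no common atom.
\end{lemm}

\begin{proof}
Let $w=U(P|G)$. The trivial lottery and Jensen's inequality give
$b(c_0)\le F(c_0)\le w\le a(c_0)$. For $0<x<c_0<y$, the fair lottery on
$\{x,y\}$ yields at most $w$, which means
\[
\frac{F(y)-w}{y-c_0}\le\frac{w-F(x)}{c_0-x}.
\]
Choose $\beta$ between the supremum of the left side and the infimum of the
right side, and put $\ell(x)=w+\beta(x-c_0)$. Then $\ell\ge F$ and
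$\int(\ell-F)\,dP=0$.

Taking $x=c_0/2$ gives $\beta\le\beta_1:=2\bigl(a(c_0)-b(c_0/2)\bigr)/c_0$. By
Markov's inequality $r_G(y)\ge1-c_0/y$, so $F(y)\ge a(y)-c_0\Delta(y)/y$.
Assumption~\ref{as:2} gives $\Delta(y)/y\to0$. Hence this lower bound exceeds
$a(c_0)$ at some fixed $y>c_0$, and so $\beta\ge\beta_0$ for a constant
$\beta_0>0$ that does not depend on $G$. Therefore
\[
\ell(x)\ge b(c_0)-\beta_1c_0+\beta_0x\qquad(x\ge0).
\]
This fixed line exceeds $a+1$ outside some compact interval
$J\subset(0,\infty)$, because $a(0+)=-\infty$ and $a(x)/x\to0$ as $x\to\infty$.
Since $F\le a$, the lottery $P$ is carried by $J$. Finally, a common atom $x$
would give $\ell(x)=F(x)<F(x+)\le\ell(x)$, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:status}}]
\textbf{(i)} Fix $k>0$ and $t\in(0,1]$. The function $v(\cdot,t)-\ell_k$ is
concave, is positive at $k$, and tends to $-\infty$. It therefore has a single
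zero $X_k(t)$ in $(k,\infty)$, and $G_k(x)\ge t$ if and only if $x\ge X_k(t)$.
So $G_k$ is a continuous distribution function that increases strictly on its
support $[k,X_k(1)]$. By construction,
\begin{equation}\label{eq:linear}
v\bigl(x,G_k(x)\bigr)\le\ell_k(x)\quad\text{for all $x$, with equality on the
support of $G_k$.}
\end{equation}

If $k<k'$, then $\ell_k>\ell_{k'}$ on $[k',\infty)$. Hence $G_k\ge G_{k'}$, with
strict inequality on $(k,k')$. The mean $\mu(k)=\int_0^\infty(1-G_k)\,dx$ is thus
strictly increasing, and it is continuous by dominated convergence. Clearly
$\mu(c_0)>c_0$. For fixed $x>0$ we have
$\ell_k(x)\ge b(x/2)+b'(k)x/2\to\infty$ as $k\to0$, so $\mu(k)\to0$. Exactly one
$k$ therefore has $\mu(k)=c_0$. Write $G^*$ and $\ell^*$ for the corresponding
$G_k$ and $\ell_k$. By \eqref{eq:linear}, every lottery yields at most
$\ell^*(c_0)$ against $G^*$, and every lottery on the support of $G^*$ attains
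this value. So $(G^*,\phi^*)$ is an equilibrium.

Conversely, let $P$ be an equilibrium lottery and apply Lemma~\ref{lem:line} with
$G=P$. Then $P$ is continuous, and by continuity $v(x,P(x))=\ell(x)$ on all of
its support. At the lowest point $k$ of the support, $\ell$ touches $b$ from
above, so $\ell=\ell_k$. Hence $P=G_k$ on the support of $P$. The two also agree
off the support, since $P$ is locally constant there and $G_k$ is monotone with
values in $[0,1]$. As the mean is $c_0$, we get $P=G^*$.

\medskip\noindent\textbf{(ii)} Take an equilibrium with $0<\epsilon<1$, and let
$F$, $\ell$ and $J$ be as in Lemma~\ref{lem:line}. Any atom of $P$ would be an
atom of $G$, so $P$ has none. Since $\Delta$ is bounded on bounded sets, we may
assume that $a$ and $b$ are $Q$-integrable; otherwise $\Pi_{\tau'}=-\infty$. Put
\[
M=\max_J A,\qquad
\delta(y)=\int\bigl|\psi(x|y)-\phi^*(x|y)\bigr|\,dP(x)\in[0,1].
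\]
Thus $\delta(y)$ is the probability that a mutant with message $y$ departs from
$\phi^*$ when she meets a resident. Such a departure causes miscoordination,
which costs the resident at most $M$ and the mutant at least $B(y)$.

Two mutants with messages $x\ge y$ obtain total fitness at most
$b(x)+b(y)+\Delta(x)$, because $\Delta(x)\ge\Delta(y)$. Averaging over pairs
shows that a mutant's fitness against mutants is at most $U(Q|Q)$. Altogether,
\[
\Pi_\sigma\ge\ell(c_0)-\epsilon M\int\delta\,dQ,\qquad
\Pi_{\tau'}\le\int\bigl(F-(1-\epsilon)\delta B\bigr)\,dQ .
\]
Since $\ell(c_0)=\int\ell\,dQ$,
\[
\Pi_\sigma-\Pi_{\tau'}\ge
\int\Bigl(\ell-F+\delta\cdot\bigl((1-\epsilon)B-\epsilon M\bigr)\Bigr)\,dQ .
\]
On $J$, the integrand is nonnegative once $\epsilon M\le(1-\epsilon)\min_JB$.
Outside $J$ we have $\ell-F\ge1$, so it is nonnegative once $\epsilon M\le1$.
Neither condition depends on the mutant or on the equilibrium.

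\medskip\noindent\textbf{(iii)} Fix any $\epsilon\in(0,1)$. Slide an interval of
$G^*$-probability $\epsilon$ from the bottom of the support to the top. Its
conditional mean moves continuously from below $c_0$ to above $c_0$, so it equals
$c_0$ for some interval $I$. Let $Q$ be $G^*$ conditioned on $I$, and let $P$ be
$G^*$ conditioned on the complement of $I$. Both have mean $c_0$, and
$(1-\epsilon)P+\epsilon Q=G^*$. By \eqref{eq:linear}, both yield $\ell^*(c_0)$
against $G^*$, and $P$ is optimal for residents.

Let the mutant type have constant utility. Let $\psi=1-\phi^*$ when both
messages lie in $I$, and $\psi=\phi^*$ otherwise. Then
$\bigl((P,\phi^*),(Q,\psi)\bigr)$ is an equilibrium. Almost every match
involving a resident is played according to $\phi^*$, while between two mutants
the poorer one leads. Hence $\Pi_\sigma=\ell^*(c_0)$ and
\[
\Pi_{\tau'}=\ell^*(c_0)+\epsilon\iint_{x<y}\bigl(\Delta(x)-\Delta(y)\bigr)
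\,dQ(x)\,dQ(y)>\Pi_\sigma .
\]
The same mutant type does this for every $\epsilon\in(0,1)$, so $\sigma$ is not
neutrally stable. Ties have probability zero here, so the conclusion does not
depend on how they are ranked or played.
\end{proof}

\end{document}
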